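\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Stability of Vortex Configurations in the Euler Equations: \\ Like-Signed Vortices That Never Merge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry Dirichlet's stability criterion from the $n$-vortex problem to the two-dimensional Euler equations, on the sphere and in bounded planar domains. Every strict local maximum of the point vortex Hamiltonian at fixed momentum, with any number of vortices of each sign, is a limit of Lyapunov stable sets of rotating or steady vortex patches. More generally, isolated compact superlevel sets of the Hamiltonian trap concentrated Euler flows for all time. No symmetry is imposed on the perturbations. The proof rests on an ordering of the core radii that creates an energy barrier against the exchange of vorticity. On the sphere, we obtain open sets of initial data for which two like-signed vortices, three like-signed vortices, or two vortices of each sign never merge.
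\end{abstract}

{\bf Key Words:} Relative equilibria, $n$-vortex problem, Euler equations, nonlinear stability, vortex merger

\section{Introduction}

Simulations of nearly ideal two-dimensional fluids often settle into a few concentrated vortices that orbit one another without merging. Kossin and Schubert~\cite{KS} saw such states in a model of the hurricane eyewall. On the sphere, Dritschel, Qi and Marston~\cite{DQM} found that flows with zero momentum tend to a state with two vortices of each sign, and Modin and Viviani~\cite{MV} found two, three or four vortices, depending on the momentum.

The usual explanation replaces each vortex by a point. Roberts~\cite{R1} showed that a planar relative equilibrium with positive circulations is linearly stable exactly when it is a nondegenerate constrained minimum of the Hamiltonian~$H$, and he deduced nonlinear stability from Dirichlet's criterion. Point vortices, however, cannot deform, shed filaments or merge. It remains to decide when an extremum of $H$ gives stability for the Euler equations themselves.

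Most results comparing the two models hold for a finite time. Cores of radius~$\eps$ follow the point vortices for times of order $|\log \eps|$~\cite{MP, BM}. Negative powers of $\eps$ have been reached for special configurations~\cite{BM, DI} and for nearly circular cores~\cite{Meyer}.

Results for all time mostly come from the variational principle of Kelvin and Arnold. They cover a single vortex~\cite{WP, Turk} and, by work of Wang~\cite{Wang} based on Burton's stability theory~\cite{Burton}, two vortices of opposite signs in a bounded domain. The all-time results that we know with more vortices either impose a symmetry~\cite{CJY} or concern vortices that move apart~\cite{Zb, AJY}. On the sphere there are also stable zonal flows~\cite{CM} and stable waves of low degree~\cite{CWZ}. The obstacle to going further is that two vortices of the same sign can gain energy by passing vorticity from one to the other.

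Our main observation is that this gain is impossible if the weaker vortex has a sufficiently smaller core. Once the cores are ordered in this way, every strict local {\em maximum} of $H$ gives Lyapunov stable Euler flows, however many vortices share a sign. The same estimate applies away from equilibria. It shows that certain Euler flows stay concentrated forever, and follow the $n$-vortex equations on every time interval of a given length, however late. To our knowledge, these are the first all-time stability results for like-signed concentrated vortices orbiting one another under perturbations without symmetry.

Two limitations should be stated at once. The fluid domain must be bounded, so planar relative equilibria enter as small clusters on the sphere. Also, a round core maximizes its own energy, so the method does not give stability for {\em minima} of~$H$. In particular, it does not settle the Euler stability of the planar crystals of three or more positive vortices in~\cite{R1}.

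Section~2 sets up the two models and the ordering of the cores. Section~3 proves the energy estimate and the two stability theorems. Section~4 gives examples, including the four-vortex state of~\cite{DQM, MV}.

\section{Concentrated Vortices}

\subsection{The Two Models}

Let $X$ be the unit sphere in $\mathbb{R}^3$, or a bounded, simply connected planar domain with smooth boundary. Distances are Euclidean in both cases. A ball $B(x,r)$ in $X$ has area at most $\pi r^2$, with equality for small~$r$. Write
$$
k(x,y) \; = \; \log \frac{1}{|x-y|} + \rho(x,y),
$$
where $\rho = \log 2$ on the sphere, and $k$ is $2\pi$ times the Dirichlet Green's function in a planar domain. Then $k$ is symmetric and nonnegative, and $\rho$ is smooth on $X \times X$ and bounded above. Both $\rho$ and $\nabla_x \rho$ are bounded when $x$ stays in a compact subset of~$X$.

Let $J$ be the clockwise rotation by a right angle; on the sphere, $Jv = v \times x$. The Euler equations are
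\begin{equation}
\partial_t \zeta + u \cdot \nabla \zeta = 0, \qquad u = J \nabla \psi, \qquad \psi(x) = \int k(x,y) \zeta(y) \, dy .
\label{eq:euler}
\end{equation}
The vorticity is $2 \pi \zeta$, with the mean subtracted on the sphere. Put
$$
\langle f, g \rangle = \iint k(x,y) f(x) g(y) \, dx \, dy, \qquad E(\zeta) = \tfrac12 \langle \zeta, \zeta \rangle, \qquad P(\zeta) = \int x \, \zeta(x) \, dx .
$$
The momentum $P$ is used only on the sphere. In a planar domain we set $P \equiv 0$.

We use the following form of Yudovich's theorem~\cite{Yud}; see~\cite{Taylor} for the equations on the sphere. Each $\zeta(0) \in L^\infty$ determines a unique bounded weak solution for all $t \in \mathbb{R}$. This solution is transported by a continuous flow of area-preserving homeomorphisms, and it conserves $E$ and~$P$.

Fix nonzero circulations $\Gamma_1, \ldots, \Gamma_n$, and let $\mathcal{C} \subset X^n$ be the set of configurations without collisions. The $n$-vortex problem is $\Gamma_i \dot x_i = J \nabla_i H$, where
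$$
H(x) \; = \; \sum_{i<j} \Gamma_i \Gamma_j k(x_i,x_j) + \frac12 \sum_i \Gamma_i^2 \rho(x_i,x_i).
$$
It conserves $H$ and, on the sphere, $P(x) = \sum_i \Gamma_i x_i$.

\begin{define}
A {\em summit} of level $(p,h)$ is a nonempty, compact, relatively open subset $\K$ of
$$
\mathcal{S}(p,h) \; = \; \{ x \in \mathcal{C} : P(x) = p, \; H(x) \geq h \}.
$$
\end{define}

A summit is invariant under the point vortex flow, and it lies at a positive distance from the rest of $\mathcal{S}(p,h)$. The basic example is a {\em strict local maximum}. By this we mean a configuration $x^0$ whose orbit is a summit of level $(P(x^0),H(x^0))$. The orbit is taken under the rotations fixing $P(x^0)$, and is the single point $x^0$ in a planar domain.

Summits survive perturbation in the following sense.

\begin{lemma}
Let $\K$ be a summit of level $(P(x^0),H(x^0))$ containing $x^0$. Suppose that continuous functions $(P_s,H_s)$ converge uniformly to $(P,H)$ near $\K$ as $s \to 0$. Then for small $s$ they have summits $\K_s$ with $\sup_{x \in \K_s} \dist(x,\K) \to 0$.
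\label{lemma:persist}
\end{lemma}

\pf
Take a compact neighborhood $N$ of $\K$ so small that it meets $\mathcal{S}(P(x^0),H(x^0))$ only in $\K$. Let $\K_s$ be the set of maximizers of $H_s$ on $N \cap \{P_s = P_s(x^0)\}$. Any limit point of these sets has $P = P(x^0)$ and $H \geq H(x^0)$, so it lies in $\K$. Thus $\K_s$ is interior to $N$ for small $s$, and is therefore a summit.
\enpf

\subsection{Ordered Cores}

Fix exponents $a_1, \ldots, a_n > 0$ and a constant $A$. For small $\eps > 0$ put
$$
\eps_i = \eps^{a_i}, \qquad \Lambda = \log (1/\eps).
$$
Let $\F_\eps$ be the set of $n$-tuples $f = (f_1, \ldots, f_n)$ of probability densities on $X$ with $f_i \leq A \eps_i^{-2}$. We think of $\Gamma_i f_i$ as the $i$-th vortex, and write $E(f)$ and $P(f)$ for the energy and momentum of $\sum_i \Gamma_i f_i$.

\begin{define}
The cores are {\em ordered} if
\begin{equation}
|\Gamma_i| \, a_i \; > \; |\Gamma_j| \min (a_i,a_j) \qquad \mbox{whenever } i \neq j \mbox{ and } \Gamma_i \Gamma_j > 0.
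\label{eq:order}
\end{equation}
\end{define}

Equivalently, circulations of the same sign are distinct, and if $\Gamma_i$ is the weaker of two such circulations, then $|\Gamma_i| a_i > |\Gamma_j| a_j$. Thus the weaker vortex has the smaller core, by enough to give it the larger stream function. For distinct circulations, $a_i = \Gamma_i^{-2}$ is always an ordered choice.

The distance from $f$ to a configuration $y$, or to a compact set $\K \subset \mathcal{C}$, is measured by
$$
W(f,y) = \max_i \int |x - y_i| f_i(x) \, dx, \qquad d(f,\K) = \min_{y \in \K} W(f,y).
$$
The shape of the $i$-th core enters through
$$
\kappa_i(f_i) \; = \; \iint \log_+ \frac{2\eps_i}{|x-y|} \; f_i(x) f_i(y) \, dx \, dy,
$$
which lies between $0$ and $2\pi A$. Let $f_i^*$ be the symmetric decreasing rearrangement of~$f_i$. The Riesz rearrangement inequality (\cite{LL} in the plane, \cite{BT} on the sphere) gives $\kappa_i(f_i) \leq \kappa_i(f_i^*)$. Hence the {\em defect}
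$$
D(f) \; = \; \frac12 \sum_i \Gamma_i^2 \big( \kappa_i(f_i^*) - \kappa_i(f_i) \big)
$$
satisfies $0 \leq D(f) \leq \pi A \sum_i \Gamma_i^2$. It vanishes for radially decreasing cores.

Finally, define the {\em reduced energy}
$$
\widehat H(f) \; = \; E(f) - \frac12 \sum_i \Gamma_i^2 \Big( \log \frac{1}{2\eps_i} + \kappa_i(f_i) \Big).
$$
If each $f_i$ is supported in $B(x_i,\eps_i)$, then $|x-y| \leq 2 \eps_i$ on its support, and so
\begin{equation}
\widehat H(f) \; = \; H(x) + o(1) \qquad \mbox{as } \eps \to 0,
\label{eq:initial}
\end{equation}
uniformly for $x$ in compact subsets of $\mathcal{C}$.

\section{An Energy Approach}

We first show that half of~(\ref{eq:initial}) survives when a small, fixed fraction of each vortex is allowed to go anywhere, including into the other cores. The use of energy to force the concentration of one vortex goes back to Turkington~\cite{Turk}. The new point is the estimate of the exchange terms.

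\begin{lemma}
Suppose that the cores are ordered and that $\K \subset \mathcal{C}$ is compact. There is an $\eta > 0$ with the following property. Let $\eps \to 0$ along a sequence, and let $f = f^\eps \in \F_\eps$ satisfy
$$
d(f,\K) \leq \eta, \qquad \inf_\eps \widehat H(f) > -\infty.
$$
Then there is an $x \in \mathcal{C}$ such that, along a subsequence,
$$
W(f,x) \to 0 \qquad \mbox{and} \qquad \limsup \widehat H(f) \leq H(x).
$$
\label{lemma:barrier}
\end{lemma}

\pf
By~(\ref{eq:order}) there is a $\sigma > 0$, smaller than every $|\Gamma_i| a_i$, such that
\begin{equation}
|\Gamma_j| \min(a_i,a_j) \; \leq \; |\Gamma_i| a_i - \sigma \qquad \mbox{whenever } i \neq j \mbox{ and } \Gamma_i \Gamma_j > 0.
\label{eq:gap}
\end{equation}
Choose $r > 0$ so that the points of any configuration in $\K$ are at least $6r$ from each other and from $\partial X$. Set
$$
\beta = \frac{\sigma}{4 \sum_j |\Gamma_j| a_j}, \qquad \eta = \beta r .
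$$
Below, $c$ and $C$ are positive constants independent of $\eps$, and $\ell(m) = m \log (e/m)$, which is increasing on $[0,1]$.

Suppose that $0 \leq g \leq f_i$ and that $g$ has mass $m$. The mass of $g$ in a ball of radius $s$ is at most $\min(m, \pi A s^2 \eps_i^{-2})$. Integrating the logarithm against this bound gives
\begin{equation}
\int k(x,y) g(y) \, dy \; \leq \; m \, a_i \Lambda + C \ell(m) \qquad \mbox{for all } x \in X.
\label{eq:pot}
\end{equation}

Pick $y \in \K$ with $W(f,y) \leq \eta$, and let $B_i = B(y_i,r)$ and $B_i' = B(y_i,2r)$. The mass of $f_i$ outside $B_i$ is at most $\beta$. Write $f_i = u_i + v_i$, where $u_i$ is the restriction of $f_i$ to $B_i'$. Let $m_i \leq \beta$ be the mass of $v_i$, and $m_{ij}$ its mass in $B_j'$. Then $m_{ii} = 0$ and $\sum_j m_{ij} \leq m_i$.

Since $k \geq 0$, we have
$$
\langle u_i,u_j \rangle \; \leq \; \langle f_i,f_j \rangle \; \leq \; \langle u_i,u_j \rangle + \langle v_i,f_j \rangle + \langle f_i,v_j \rangle .
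$$
Using the first inequality for opposite signs and the second for like signs, we find
\begin{equation}
E(f) \; \leq \; \frac12 \sum_{i,j} \Gamma_i \Gamma_j \langle u_i,u_j \rangle + \sum_{i,j \, : \, \Gamma_i \Gamma_j > 0} \Gamma_i \Gamma_j \langle v_i,f_j \rangle ,
\label{eq:split}
\end{equation}
where both sums include $i = j$.

We estimate $\langle v_i,f_j \rangle$ in three pieces.
\begin{itemize}
\item By~(\ref{eq:pot}), the interaction of $v_i$ with the part of $f_j$ outside $B_j$ is at most $m_i(\beta a_j \Lambda + C)$.
\item The part of $v_i$ outside $B_j'$ is at distance at least $r$ from $B_j$. Its interaction with the part of $f_j$ in $B_j$ is therefore at most $C m_i$.
\item For the interaction of $f_j$ with the part of $v_i$ in $B_j'$, we may apply~(\ref{eq:pot}) to either factor. This gives the bound $m_{ij} \min(a_i,a_j) \Lambda + C \ell(m_i)$.
\end{itemize}
Summing over $j$ and using~(\ref{eq:gap}), we obtain
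\begin{equation}
\sum_{j \, : \, \Gamma_i \Gamma_j > 0} |\Gamma_j| \langle v_i,f_j \rangle \; \leq \; m_i \Lambda \Big( |\Gamma_i| a_i - \frac{3\sigma}{4} \Big) + C \ell(m_i).
\label{eq:gain}
\end{equation}
This bounds the energy gained by the stray vorticity.

To find the energy lost by the cores, note that
$$
\log \frac{1}{|x-y|} \leq \log \frac{1}{2\eps_i} + \log_+ \frac{2\eps_i}{|x-y|}, \qquad (1-m_i)^2 \leq 1 - 2(1-\beta) m_i .
$$
Consequently,
\begin{equation}
\langle u_i,u_i \rangle \; \leq \; \log \frac{1}{2\eps_i} + \kappa_i(f_i) + \iint \rho \, u_i u_i - 2(1-\beta) m_i a_i \Lambda + C m_i .
\label{eq:loss}
\end{equation}
Let
$$
H_u \; = \; \sum_{i<j} \Gamma_i \Gamma_j \langle u_i,u_j \rangle + \frac12 \sum_i \Gamma_i^2 \iint \rho \, u_i u_i .
$$
This is bounded, because the balls $B_i'$ are separated from each other and from $\partial X$. Since $\beta |\Gamma_i| a_i \leq \sigma/4$, inequalities (\ref{eq:split})--(\ref{eq:loss}) combine to give
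$$
\widehat H(f) \; \leq \; H_u - \frac{\sigma \Lambda}{2} \sum_i |\Gamma_i| m_i + C \sum_i \ell(m_i).
$$
For $t > 0$, the maximum of $C\ell(m) - tm$ is $Ce^{-t/C}$. Taking $t$ to be a small multiple of $\Lambda$, we arrive at the key inequality
\begin{equation}
\widehat H(f) \; \leq \; H_u - c \Lambda \sum_i m_i + o(1).
\label{eq:key}
\end{equation}

Because $\widehat H(f)$ is bounded below, it follows that $m_i = O(1/\Lambda)$. By~(\ref{eq:gain}), the last sum in~(\ref{eq:split}) is then bounded, and hence
$$
\sum_i \Gamma_i^2 \langle u_i,u_i \rangle \; \geq \; 2E(f) - C \; \geq \; \sum_i \Gamma_i^2 a_i \Lambda - C .
$$
Each $\langle u_i,u_i \rangle$ is at most $a_i \Lambda + C$, so each is also at least $a_i \Lambda - C$.

Fix $s > 0$, and let $q$ be the supremum of the mass of $u_i$ in balls of radius $s$. By~(\ref{eq:pot}), $\langle u_i,u_i \rangle \leq q a_i \Lambda + C_s$. Therefore $q \to 1$, for every $s$. Along a subsequence, $u_i$ and $f_i$ thus converge weakly to a unit point mass at some $x_i$. The separation of the balls $B_i'$ gives $x \in \mathcal{C}$ and $H_u \to H(x)$. The conclusion now follows from~(\ref{eq:key}).
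\enpf

\begin{remark}
The ordering cannot be weakened in this lemma. Start with uniform disks, and move a fixed small fraction $m$ of the $i$-th disk into a disk beside the like-signed $j$-th one, at a distance of order $\max(\eps_i,\eps_j)$. The energy changes by
$$
|\Gamma_i| \, m \Lambda \Big( |\Gamma_j| \min(a_i,a_j) - (1-m) |\Gamma_i| a_i \Big) + O(1).
$$
If~(\ref{eq:order}) fails for this pair, the change tends to $+\infty$, although $f_i$ does not concentrate. In particular, two like-signed cores of comparable radius have no such energy barrier.
\end{remark}

We can now prove the first main theorem. Given initial data
\begin{equation}
\zeta(0) \; = \; \sum_i \Gamma_i f_i + b,
\label{eq:data}
\end{equation}
let $f_i(t)$ and $b(t)$ denote the images of $f_i$ and $b$ under the Euler flow. Then $\zeta(t) = \sum_i \Gamma_i f_i(t) + b(t)$, and $f_i(t)$ consists of the fluid that originally formed the $i$-th vortex.

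\begin{theorem}
Suppose that the cores are ordered and that $\K$ is a summit of level $(p,h)$. Given $\tau > 0$ and $T > 0$, there is a $\delta > 0$ such that the following holds for all $\eps < \delta$. In~(\ref{eq:data}), let $f \in \F_\eps$ with $f_i$ supported in $B(x_i^0,\eps_i)$, let $b \in L^\infty$, and assume that
$$
\dist(x^0,\K) \leq \delta, \qquad H(x^0) - D(f) \geq h - \delta, \qquad \|b\|_{L^2} \leq \delta .
$$
Then:
\begin{itemize}
\item[{\bf (a)}] $d(f(t),\K) < \tau$ for all $t \in \mathbb{R}$.
\item[{\bf (b)}] For every $t_0 \in \mathbb{R}$, there is a solution $x(t)$ of the $n$-vortex problem, lying in $\K$, with $W(f(t),x(t)) < \tau$ for $|t - t_0| \leq T$.
\end{itemize}
\label{thm:trap}
\end{theorem}

\pf
It suffices to consider an arbitrary sequence of data with $\delta \to 0$, and to show that {\bf (a)} and {\bf (b)} eventually hold. We may assume that $\tau$ is smaller than both $\eta$ and the distance from $\K$ to the rest of $\mathcal{S}(p,h)$.

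Since $k(x,\cdot)$ is bounded in $L^2$, the potential of $b(t)$ is uniformly $O(\delta)$. Conservation of $E$ and $P$ therefore gives
$$
E(f(t)) = E(f) + O(\delta), \qquad P(f(t)) = p + o(1),
$$
uniformly in $t$. Also, $f_i(t)$ is a rearrangement of $f_i$, so $\kappa_i(f_i(t)) \leq \kappa_i(f_i^*)$. By~(\ref{eq:initial}),
$$
\widehat H(f(t)) \; \geq \; H(x^0) - D(f) - o(1) \; \geq \; h - o(1),
$$
again uniformly in $t$.

The function $d(f(t),\K)$ is continuous, and its initial value tends to zero. If {\bf (a)} fails along a subsequence, there are times at which it equals $\tau$. Applying Lemma~\ref{lemma:barrier} at these times, we obtain $x \in \mathcal{C}$ with $P(x) = p$, $H(x) \geq h$ and $\dist(x,\K) = \tau$. This contradicts the choice of $\tau$. Thus {\bf (a)} holds and, since $\tau$ was arbitrary,
$$
\sup_t \, d(f(t),\K) \to 0.
$$

For {\bf (b)} we use the symmetrized weak formulation of Delort and Schochet~\cite{Sch}. For $\phi \in C_c^\infty(X)$,
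\begin{equation}
\frac{d}{dt} \int \phi \, \zeta \; = \; \iint K_\phi(x,y) \zeta(x) \zeta(y) \, dx \, dy,
\label{eq:weak}
\end{equation}
where
$$
K_\phi(x,y) \; = \; \tfrac12 \big( \nabla \phi(x) \cdot J \nabla_x k(x,y) + \nabla \phi(y) \cdot J \nabla_y k(x,y) \big).
$$
On the sphere, after extending $\phi$ to $\mathbb{R}^3$, this kernel equals
$$
\frac{ (\nabla \phi(x) - \nabla \phi(y)) \cdot (y \times x)}{2|x-y|^2}.
$$
In a planar domain, its singular part is the same expression with $J(y-x)$ in place of $y \times x$. Hence $K_\phi$ is bounded, and its singular part vanishes when $x$ and $y$ lie in a common ball on which $\phi$ is affine.

Let $y(t) \in \K$ minimize $W(f(t),\cdot)$, and let $z_i(t) = \int x f_i(t) \, dx$. Then $z$ is continuous and $z - y \to 0$ uniformly. Extend the point vortex vector field $V$ to a Lipschitz field near $\K$ in the ambient Euclidean space.

Fix $t_1$, an index $i$, a unit vector $e$, and $r$ as in Lemma~\ref{lemma:barrier}. Let $\phi$ equal $e \cdot x$ on $B(y_i(t_1),2r)$ and vanish outside $B(y_i(t_1),3r)$. Suppose that every $y_j(t)$ is within $r$ of $y_j(t_1)$. Then $K_\phi$ is uniformly continuous near the points $(y_j(t),y_l(t))$, including those with $j = l$. Consequently,
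$$
\int \phi \, \zeta(t) = \Gamma_i \, e \cdot z_i(t) + o(1), \qquad \iint K_\phi \, \zeta(t) \zeta(t) = \Gamma_i \, e \cdot V_i(z(t)) + o(1).
$$
By~(\ref{eq:weak}),
$$
z(t) \; = \; z(t_1) + \int_{t_1}^t V(z(s)) \, ds + o(1).
$$
Since $V$ is bounded, this holds on an interval of fixed length about $t_1$, uniformly in $t_1$. Finitely many such intervals cover $[t_0 - T, t_0 + T]$. Gronwall's inequality now shows that $z(t)$ is uniformly close on this interval to the point vortex solution through $y(t_0)$, which remains in $\K$.
\enpf

\begin{remark}
\begin{enumerate}
\item The size $\delta$ of the background $b$ does not shrink with $\eps$, and $b$ may have any sign and support. The theorem therefore applies to subsets of $L^\infty$ that are open in the $L^2$ norm, and these contain smooth data.
\item For radially decreasing cores centered at a configuration in $\K$, the hypotheses on $x^0$ and $D(f)$ hold automatically.
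\end{enumerate}
\end{remark}

Our second theorem produces exact solutions that are stable in the sense of Lyapunov. A {\em relative equilibrium} of~(\ref{eq:euler}) is a solution that rotates rigidly, possibly with zero angular velocity. In a planar domain, the term will mean a steady solution. As in~\cite{Burton, Wang}, stability is asserted for a compact set of maximizers.

\begin{theorem}
Suppose that the cores are ordered and that $\K$ is a summit. For all small $\eps$ there is a nonempty set $\M_\eps$, compact in $L^2$, of vortex patches
$$
\zeta \; = \; \sum_i \Gamma_i f_i, \qquad f_i = \frac{1_{A_i}}{\pi \eps_i^2}, \qquad |A_i| = \pi \eps_i^2,
$$
with the sets $A_i$ disjoint, such that:
\begin{itemize}
\item[{\bf (a)}] $\sup_{\M_\eps} d(f,\K) \to 0$ as $\eps \to 0$.
\item[{\bf (b)}] Every element of $\M_\eps$ is a relative equilibrium.
\item[{\bf (c)}] For each $\tau > 0$ there is a $\delta > 0$ such that every solution with $\zeta(0) \in L^\infty$ and $\dist_{L^2}(\zeta(0),\M_\eps) < \delta$ satisfies $\dist_{L^2}(\zeta(t),\M_\eps) < \tau$ for all $t \in \mathbb{R}$.
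\end{itemize}
\label{thm:lyap}
\end{theorem}

\pf
Let $\Theta$ be the set of $n$-tuples of functions $\theta_i \geq 0$ with $\sum_i \theta_i \leq 1$ and $\int \theta_i = \pi \eps_i^2$. To $\theta \in \Theta$ we associate
$$
f_i = \frac{\theta_i}{\pi \eps_i^2}, \qquad \zeta[\theta] = \sum_i \lambda_i \theta_i, \qquad \lambda_i = \frac{\Gamma_i}{\pi \eps_i^2}.
$$
By~(\ref{eq:order}), like-signed vortices have different exponents, so the $\lambda_i$ are distinct for small~$\eps$. The set $\Theta$ is weakly compact in $L^2$, and $E$, $P$, $\kappa_i$ and $d(\cdot,\K)$ are weakly continuous on it.

Let $(p,h)$ be the level of $\K$. Fix $\tau_0 > 0$ smaller than both $\eta$ and the distance from $\K$ to the rest of $\mathcal{S}(p,h)$. Let $\theta^0$ consist of round disks centered at some $x^0 \in \K$, and put $p_\eps = P(\theta^0)$, so that $p_\eps \to p$. Define $\M_\eps$ to be the set of $\zeta[\theta]$ for which $\theta$ maximizes $E$ on the weakly compact set
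$$
U \; = \; \{ \theta \in \Theta : P(\theta) = p_\eps, \; d(\theta,\K) \leq \tau_0 \}.
$$

Each $\theta_i$ is a weak limit of indicator functions of sets of area $\pi \eps_i^2$. By the Riesz inequality, $\kappa_i$ is therefore largest at the disk. Hence a maximizer satisfies
$$
\widehat H(\theta) \; \geq \; \widehat H(\theta^0) \; \geq \; h - o(1).
$$
By Lemma~\ref{lemma:barrier}, any sequence of maximizers with $\eps \to 0$ has a subsequence concentrating at a point of $\mathcal{S}(p,h)$ within $\tau_0$ of $\K$. That point lies in $\K$, which proves~{\bf (a)}. From now on, $\eps$ is fixed and so small that all maximizers have $d(\theta,\K) < \tau_0$.

Next we show that a maximizer is a patch. Put $\theta_0 = 1 - \sum_{i=1}^n \theta_i$ and $\lambda_0 = 0$. If some $\theta_i$ is not an indicator function, there are distinct $i,j \in \{0, \ldots, n\}$ and a set $Y$ of positive area on which $\theta_i, \theta_j \geq c > 0$. Choose a bounded function $g \neq 0$, vanishing off $Y$, with $\int g = 0$ and $\int x g = 0$. Replacing $(\theta_i,\theta_j)$ by $(\theta_i + sg, \theta_j - sg)$ keeps us in $U$ for small $|s|$. But
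$$
\frac{d^2E}{ds^2} \; = \; (\lambda_i - \lambda_j)^2 \langle g,g \rangle \; > \; 0,
$$
because $\langle g,g \rangle$ is a positive multiple of the kinetic energy of $g$. This contradicts maximality.

If functions $\theta_i^\nu$ with values in $[0,1]$ converge weakly to an indicator function $\theta_i$, then
$$
\int |\theta_i^\nu - \theta_i|^2 \; \leq \; \int \theta_i^\nu - 2 \int \theta_i^\nu \theta_i + \int \theta_i \; \to \; 0.
$$
Thus weak convergence in $\Theta$ to a maximizer is strong convergence. In particular, $\M_\eps$ is compact in $L^2$.

To prove {\bf (b)}, move a maximizer $\zeta$ by the area-preserving flow of $J\nabla \chi$, where $\chi \in C_c^\infty(X)$. The first variations are
$$
E'(\chi) = \int \zeta \, J \nabla \chi \cdot \nabla \psi, \qquad P'(\chi) = \int \zeta \, J \nabla \chi .
$$
In a planar domain $E'$ vanishes, which says that $\zeta$ is steady.

On the sphere, suppose first that $P'$ is not onto $\mathbb{R}^3$. Then there is an $e \neq 0$ with $\int \zeta \, (e \times x) \cdot \nabla \chi = 0$ for all $\chi$. So $\zeta$ is invariant under rotation about $e$, and is steady. Otherwise, choose $\chi_1,\chi_2,\chi_3$ whose images under $P'$ are independent, and define $\Omega \in \mathbb{R}^3$ by $E'(\chi_l) = \Omega \cdot P'(\chi_l)$. Apply the Lagrange multiplier rule to compositions of the flows of $\chi_1,\chi_2,\chi_3$ and an arbitrary $\chi$. We obtain $E'(\chi) = \Omega \cdot P'(\chi)$, that is,
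$$
\int \zeta \, (u - \Omega \times x) \cdot \nabla \chi \; = \; 0 \qquad \mbox{for all } \chi .
$$
Hence $\zeta$ rotates rigidly with angular velocity $\Omega$.

For {\bf (c)} we use Burton's device~\cite{Burton} of transporting a maximizer by the perturbed flow. Let $\zeta^\nu$ be solutions with $\| \zeta^\nu(0) - \zeta[\theta^\nu] \|_{L^2} \to 0$, where the $\theta^\nu$ are maximizers. Let $\theta^\nu(t) \in \Theta$ be the image of $\theta^\nu$ under the flow of $\zeta^\nu$. The norm $\| \zeta^\nu(t) - \zeta[\theta^\nu(t)] \|_{L^2}$ does not depend on $t$. Therefore
$$
E(\theta^\nu(t)) \to \max_U E, \qquad P(\theta^\nu(t)) \to p_\eps,
$$
uniformly in $t$.

If $t_\nu$ are any times with $d(\theta^\nu(t_\nu),\K) \leq \tau_0$, then every weak limit point of $\theta^\nu(t_\nu)$ is a maximizer, and so has $d < \tau_0$. For large $\nu$, the continuous function $d(\theta^\nu(t),\K)$ can thus never reach $\tau_0$. The preceding statement then applies to every sequence of times. Since weak convergence to a maximizer is strong, we conclude that $\sup_t \dist_{L^2}(\zeta^\nu(t),\M_\eps) \to 0$.
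\enpf

Equal circulations are excluded by~(\ref{eq:order}), but they can be reached in the limit. This gives the promised form of Dirichlet's criterion.

\begin{cor}
For arbitrary nonzero circulations, every strict local maximum $x^0$ is a limit of Lyapunov stable Euler flows. More precisely, there is a sequence of compact sets of patch relative equilibria, each stable in the sense of Theorem~\ref{thm:lyap}{\bf (c)}, whose weak limit points are all of the form $\sum_i \Gamma_i \delta_{x_i}$ with $x$ on the orbit of $x^0$.
\label{cor:max}
\end{cor}

\pf
Perturb the circulations slightly to make them distinct. Lemma~\ref{lemma:persist} gives a summit close to the orbit of $x^0$. Apply Theorem~\ref{thm:lyap} to it with $a_i = \Gamma_i^{-2}$ and $\eps$ sufficiently small, and then let the perturbation tend to zero.
\enpf

\section{Some Examples}

In the first three examples $X$ is the sphere and $r_{ij} = |x_i - x_j|$. In each of them, we find momenta $p$ for which {\em every} nonempty set $\mathcal{S}(p,h)$ is compact, and is therefore a summit. Given $x^0$ with $P(x^0) = p$, we may then take $h = H(x^0) - \pi A \sum_i \Gamma_i^2$. With this choice, Theorem~\ref{thm:trap} places no condition on the shapes of the cores.

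\subsection{The Co-Rotating Pair}

For two vortices,
$$
|P|^2 \; = \; (\Gamma_1 + \Gamma_2)^2 - \Gamma_1 \Gamma_2 r_{12}^2 .
$$
The momentum thus fixes the distance. The level set of $P$ through any $x^0 \in \mathcal{C}$ is a single orbit of rotations, so every such configuration is a strict local maximum.

\begin{theorem}
Let $0 < \Gamma_1 < \Gamma_2$ and $\Gamma_1 a_1 > \Gamma_2 a_2$, and let $x_1^0 \neq x_2^0$ be any two points of the sphere. Given $\tau > 0$, the following holds for all small $\eps$. Let $f \in \F_\eps$ with $f_i$ supported in $B(x_i^0,\eps_i)$, and let $b \in L^\infty$ be small in $L^2$, independently of $\eps$. Then at every time $t \in \mathbb{R}$ there are points $y_1,y_2$ with
$$
|y_1 - y_2| = |x_1^0 - x_2^0| \qquad \mbox{and} \qquad W(f(t),y) < \tau .
$$
\end{theorem}

This is Theorem~\ref{thm:trap}{\bf (a)}. By part~{\bf (b)}, a pair that is not antipodal keeps rotating forever at nearly the point vortex rate. Such a flow never approaches a steady state, even weakly.

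\subsection{Three Like-Signed Vortices}

Let $\Gamma_1,\Gamma_2,\Gamma_3 > 0$ be the sides of a nondegenerate triangle, and let $\Gamma$ be their sum. If two vortices collide and the third has index $l$, then $|P| \geq \Gamma - 2\Gamma_l$. Hence, when
$$
|p| \; < \; \Gamma - 2 \max_l \Gamma_l ,
$$
the set $\{P = p\}$ is a compact subset of $\mathcal{C}$. It is nonempty, since $|P|$ takes the values $0$ and $\Gamma$ on the connected space $X^3$.

If the circulations are distinct, Theorem~\ref{thm:trap} applies to every configuration with such a momentum, whether or not it is a relative equilibrium. Three ordered cores placed there stay concentrated and apart for all time.

\subsection{The Quadrupole}

The late-time state reported in~\cite{DQM, MV} has four vortices, zero total circulation and zero momentum. Accordingly, let $\Gamma_1,\Gamma_2 > 0$ and $\Gamma_3,\Gamma_4 < 0$, with
$$
g \; = \; \Gamma_1 + \Gamma_2 \; = \; |\Gamma_3| + |\Gamma_4| .
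$$

\begin{theorem}
For these circulations, every nonempty set $\mathcal{S}(0,h)$ is a summit. Hence, if $\Gamma_1 \neq \Gamma_2$ and $\Gamma_3 \neq \Gamma_4$, the conclusions of Theorem~\ref{thm:trap} hold for ordered cores of arbitrary shape, placed at any configuration in $\mathcal{C}$ with zero momentum.
\end{theorem}

\pf
The condition $P = 0$ reads $\Gamma_1 x_1 + \Gamma_2 x_2 = |\Gamma_3| x_3 + |\Gamma_4| x_4$. Dividing by $g$ shows that the chords $x_1x_2$ and $x_3x_4$ meet. Taking squared norms gives $\Gamma_1 \Gamma_2 r_{12}^2 = \Gamma_3 \Gamma_4 r_{34}^2$. Thus $r_{34}$ is a fixed multiple of $r_{12}$, and every $r_{ij}$ is at most $r_{12} + r_{34} \leq C r_{12}$.

Up to an additive constant,
$$
H \; = \; (g^2 - \Gamma_1 \Gamma_2 - \Gamma_3 \Gamma_4) \log r_{12} + \sum_{i \leq 2 < j} |\Gamma_i \Gamma_j| \log \frac{r_{ij}}{r_{12}} .
$$
The first coefficient is at least $g^2/2$, and each term is bounded above. The inequality $H \geq h$ therefore bounds each term from below. This keeps all six distances away from zero, so $\mathcal{S}(0,h)$ is compact.
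\enpf

\subsection{Planar Relative Equilibria}

Let $z^0$ be a relative equilibrium of the planar problem of~\cite{R1}, with $\sum_i \Gamma_i z_i^0 = 0$. Suppose that, modulo rotations, $z^0$ is a strict local maximum of $-\sum_{i<j} \Gamma_i \Gamma_j \log |z_i - z_j|$ when $\sum_i \Gamma_i z_i$ and $I = \frac12 \sum_i \Gamma_i |z_i|^2$ are fixed. Place a small copy on the sphere by setting
$$
x_i \; = \; \big( s z_i, \sqrt{1 - s^2|z_i|^2} \, \big).
$$
Fixing $P$ amounts to fixing $\sum_i \Gamma_i z_i$ and $s^{-2} \sum_i \Gamma_i (1 - \sqrt{1 - s^2|z_i|^2})$, and the second quantity tends to $I$ as $s \to 0$. Up to constants, the spherical Hamiltonian tends to the planar one. By the argument of Lemma~\ref{lemma:persist} and Corollary~\ref{cor:max}, the orbit of $z^0$ is a limit, after magnification, of Lyapunov stable sets of Euler flows on the sphere.

An example is the tripole. In complex notation it has $z^0 = (1,-1,0)$, circulations $(1,1,\nu)$ and angular velocity $\omega = \nu + 1/2$. For $\nu < -2$, the variations that respect the constraints are, modulo rotation, the vectors $w(1,1,-2/\nu)$ with $w \in \mathbb{C}$. On these vectors the Hessian of $H + \omega I$ is
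$$
\Big( 2 + \frac{4}{\nu} \Big) \Big( \big(\nu + \tfrac12\big) |w|^2 + (\nu + 2) \, {\rm Re} \, w^2 \Big),
$$
which is negative definite. So the result applies to every tripole with $\nu < -2$.

\subsection{Many Vortices of One Sign}

Let $X$ be a smooth, simply connected domain formed by joining $n$ disjoint unit disks, with centers $c_i$, by thin channels. As the channels close, its Green's function converges locally to that of the union of the disks. Near $(c_1, \ldots, c_n)$, the Hamiltonian therefore converges uniformly to
$$
\frac12 \sum_i \Gamma_i^2 \log \big( 1 - |x_i - c_i|^2 \big),
$$
which has a strict maximum there. By Lemma~\ref{lemma:persist} and Theorem~\ref{thm:lyap}, for every $n$ there is a planar domain carrying a Lyapunov stable set of steady flows with $n$ concentrated vortices of the same sign.

\section{Conclusion}

On the sphere and in bounded planar domains, a maximum of the point vortex Hamiltonian confines Euler flows for all time, provided that the cores are ordered. The ordering is exactly the condition under which transferring a small fraction of one vortex to another costs energy at leading order. It yields stable co-rotating pairs, triples that never merge, and quadrupoles with zero momentum.

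Three cases remain open. The first is that of like-signed cores of comparable radius, where the barrier is absent. The second is the whole plane, where a tiny amount of distant vorticity can carry a fixed amount of angular impulse. The third is that of minima, which include the stable crystals of~\cite{R1}; with three or more positive circulations the planar problem has no maxima~\cite{R2}. Near a minimum, the energy of the configuration can rise while the energy of the cores falls by the same amount. Our estimates do not prevent this, and we do not know whether it occurs.

\end{document}
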